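# CHEBYSHEV POINTS AND $E$-OPTIMAL DESIGNS IN NONLINEAR REGRESSION MODELS

Claude

*Autonomous unpublished manuscript*

We study when the local $E$-optimal design for a sum of $k$ nonlinear components is supported at the Chebyshev points. Earlier results require all $k$ nonlinear parameters to approach a common value at the same rate. We show that one close pair of nonlinear parameters, or one small amplitude, is enough. For rational and exponential models, closeness is replaced by explicit bounds on the amplitudes, valid for every $k$ and every position of the nonlinear parameters. In the rational model with an intercept, each amplitude may be up to $2\sqrt2$ times the distance of its pole from the design space, and no constant larger than $\pi$ has this property. We also disprove the suggestion that the Chebyshev points are always optimal in the two-term rational model.

**1. Introduction.** Sums of rational or exponential terms are standard regression functions in the applied sciences. Their parameters are hard to estimate, so the choice of the design matters. We consider local optimal designs in the sense of Chernoff (1953) for the model

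$$Y=\sum_{r=1}^s\alpha_rh_r(t)+\sum_{i=1}^ka_i\varphi(t,b_i)+\varepsilon,\qquad t\in I, \tag{1.1}$$

with centered, homoscedastic errors. All $m=s+2k$ parameters are unknown. Throughout, the amplitudes $a_i$ are nonzero and the $b_i$ are distinct.

If the $b_i$ are known, the model is linear. The $E$-optimal design is then supported at the Chebyshev points, provided that deleting any one regression function leaves a weak Chebyshev system [see Imhof and Studden (2001), and Pukelsheim and Studden (1993) and Heiligers (1994) for polynomials]. For unknown $b_i$ this condition fails in general. Dette, Melas and Pepelyshev (2004), cited below as DMP, obtained the same conclusion in their Theorem 3.2 for

$$b_i=x+\delta r_i,\qquad i=1,\dots,k, \tag{1.2}$$

where the $r_i$ are separated and $\delta$ is below an unspecified threshold. On numerical grounds they suggested that no restriction is needed in the two-term rational model.

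Dette, Melas and Pepelyshev (2006) combined the limit of coalescing parameters with numerical Taylor expansions for sums of exponentials. The complete class theorems of Dette and Melas (2011), Yang and Stufken (2012) and Dette and Schorning (2013) bound the number of support points. Hu, Yang and Stufken (2015) locate these points for differentiable criteria, which in general excludes the $E$-criterion. Papp (2012) computes designs for rational models by semidefinite programming. To our knowledge, the requirement that all $b_i$ be close to each other has not been removed for $k\ge2$.

The present paper removes it in two ways. In the general model we prove that the Chebyshev design is $E$-optimal as soon as

$$\min\Big\{\min_{i\ne l}|b_i-b_l|,\ \min_i|a_i|\Big\} \tag{1.3}$$

is small. For rational and exponential models we give explicit conditions that involve no closeness at all. These cover all cases examined numerically in Example 4.6 of DMP. We also show that the unrestricted statement is false, and that our constant for the rational model with an intercept is within the factor $\pi/(2\sqrt2)<1.12$ of the best one. We do not determine the best constant, nor the optimal design in the cases where the Chebyshev design fails.

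Section 2 reduces the problem to the sign of a quadratic form. Section 3 treats the general model, and Sections 4 and 5 treat rational and exponential models. The proofs are collected in the Appendix.

**2. Preliminary results.** Write $\varphi'$ for the derivative in the second argument and put

$$f(t)=\big(h_1(t),\dots,h_s(t),\varphi(t,b_1),a_1\varphi'(t,b_1),\dots,\varphi(t,b_k),a_k\varphi'(t,b_k)\big)^T .$$

A design $\xi$ is a probability measure on $I$ with finite support. It is $E$-optimal if it maximizes the smallest eigenvalue $\lambda_{\min}(\xi)$ of $M(\xi)=\int ff^T\,d\xi$. The linearized model of DMP is the case $a_1=\dots=a_k=1$.

Let $V$ be the span of the components of $f$. For $q\in V$ write

$$q=\sum_rH_r(q)h_r+\sum_i\{A_i(q)\varphi(\cdot,b_i)+B_i(q)\varphi'(\cdot,b_i)\}.$$

The Euclidean norm of the coefficient vector of $q$ with respect to $f$ is given by

$$\|q\|^2=\sum_rH_r(q)^2+\sum_i\{A_i(q)^2+a_i^{-2}B_i(q)^2\},$$

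and $\langle\cdot,\cdot\rangle$ denotes the corresponding inner product. Thus $\lambda_{\min}(\xi)=\min_{q\neq0}\int q^2d\xi/\|q\|^2$.

We call $n$ continuous functions a Chebyshev system if every nontrivial linear combination has at most $n-1$ zeros in $I$. Suppose that $I$ is compact and the components of $f$ form such a system. Then there are a Chebyshev polynomial $T\in V$ and Chebyshev points $t_1<\dots<t_m$ with $|T|\le1$ on $I$ and $T(t_j)=(-1)^j$ [see Karlin and Studden (1966), Section II.10]. In the one noncompact case that we consider, $T$ is constructed in the proof of Theorem 4.4.

Define $L_j\in V$ by $L_j(t_l)=(-1)^j\delta_{jl}$, so that $T=\sum_jL_j$. Put

$$G_{jl}=\langle L_j,L_l\rangle,\qquad g_j=\sum_lG_{jl},\qquad w_j=g_j/\|T\|^2. \tag{2.1}$$

The $w_j$ sum to one and are the weights (2.9) of DMP. If they are positive, we call the design $\xi^*$ with mass $w_j$ at $t_j$ the *Chebyshev design*. Its optimality is governed by the form

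$$\mathcal E(z)=\sum_{j<l}G_{jl}(z_j-z_l)^2=\sum_jg_jz_j^2-z^TGz,\qquad z\in\mathbb R^m. \tag{2.2}$$

LEMMA 2.1. (i) *If $\mathcal E\ge0$, then all $w_j$ are positive, $\xi^*$ is $E$-optimal and $\lambda_{\min}(\xi^*)=\|T\|^{-2}$.*

(ii) *Assume that $|T|<1$ outside $\{t_1,\dots,t_m\}$. If $\lambda_{\min}(\xi)=\|T\|^{-2}$ for some design $\xi$, then $\xi=\xi^*$ and $\mathcal E\ge0$.*

(iii) *If all $w_j$ are positive and $\xi^*$ is $E$-optimal, then for all $j$ and all $z\neq0$,*

$$\frac{z^TGz}{\sum_lg_lz_l^2}\le\frac{\sum_l|G_{jl}|}{g_j}.$$

Part (i) is a reformulation of Lemma 2.2 of DMP. The next fact is standard [cf. Studden (1968)].

LEMMA 2.2. *Let $\chi\ne0$ be a linear functional on $V$ whose kernel is spanned by a Chebyshev system. Then $\chi(L_1),\dots,\chi(L_m)$ are nonzero and have the same sign.*

In our models Lemma 2.2 applies to $B_i$, but in general not to $A_i$. When it applies to $B_i$, the numbers $p_{ij}=B_i(L_j)/B_i(T)$, $j=1,\dots,m$, are positive and sum to one. With $y_{ij}=A_i(L_j)/B_i(L_j)$ we then have

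$$G_{jl}=\sum_rH_r(L_j)H_r(L_l)+\sum_iB_i(T)^2p_{ij}p_{il}\,\big(y_{ij}y_{il}+a_i^{-2}\big). \tag{2.3}$$

Our results come from bounding the effect of the negative products $y_{ij}y_{il}$ in this formula.

**3. Asymptotic analysis of $E$-optimal designs.** Let $I$ and $J$ be compact intervals, let the $h_r$ be continuous and let $\varphi\in C^{0,2k-1}(I\times J)$. We need a condition on limits of parameter vectors, whose coordinates may coincide. If $b\in J^k$ takes the distinct values $x_1,\dots,x_n$ with multiplicities $k_1,\dots,k_n$, let $\mathcal S(b)$ be the system

$$h_1,\dots,h_s,\qquad \partial_x^\nu\varphi(\cdot,x_r),\quad 0\le\nu<2k_r,\ 1\le r\le n .$$

We call $b$ *regular* if $\mathcal S(b)$ is a Chebyshev system and remains one when any one of the highest derivatives $\partial_x^{2k_r-1}\varphi(\cdot,x_r)$ is deleted.

THEOREM 3.1. *Let $\mathcal K\subset J^k$ be a compact set of regular points. There exists $\varepsilon_0>0$, independent of $a$, with the following property. Suppose that $b\in J^k$, $\operatorname{dist}(b,\mathcal K)<\varepsilon_0$, $\mathcal S(b)$ is a Chebyshev system and the quantity* (1.3) *is less than $\varepsilon_0$. Then all $G_{jl}$ are positive and $\xi^*$ is $E$-optimal. It is the only $E$-optimal design if $|T|<1$ outside the Chebyshev points.*

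For $h_r(t)=t^{r-1}$ one can take $\mathcal K=J^k$ in each of the following cases:

- $\varphi=(t-x)^{-1}$ with $I\cap J=\varnothing$;
- $\varphi=e^{xt}$, with $0\notin J$ if $s\ge1$;
- $\varphi=\log(t-x)$, with $s\ge1$ and $J$ to the left of $I$.

Regularity follows from the usual bounds for the number of zeros of rational functions and exponential polynomials, together with Rolle's theorem in the last case. In these models the smallness of (1.3) is the only condition.

REMARK 3.2. If $\mathcal K$ is the diagonal of $J^k$, we obtain the optimality statement of Theorem 3.2 of DMP, uniformly in $a$ and without any restriction on the rates in (1.2). Regularity then adds one assumption to theirs, namely the Chebyshev property after deleting $\partial_x^{2k-1}\varphi$.

This assumption cannot be omitted from either theorem. Take $s=0$, $k=2$, $I=J=[-1,1]$ and

$$\varphi(t,x)=(t-\tfrac14)(1+xt+x^2t^2)+x^3 .$$

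Every $\mathcal S(b)$ spans the cubic polynomials, so the Chebyshev points are $\pm1,\pm\frac12$. Let $a=(1,1)$, $b=(-\delta,\delta)$ and $\delta\to0$. In the notation of the proof of Theorem 3.1 we have $\psi_N(\frac14,(0,0))=N(0)$, so (A.1) gives $w_j\to L_j(\frac14)/T(\frac14)$. Since $L_2(\frac14)>0>L_3(\frac14)$, one weight is negative for small $\delta$.

**4. Rational models.** We now consider

$$Y=\sum_{r=1}^s\alpha_rt^{r-1}+\sum_{i=1}^k\frac{a_i}{t-b_i}+\varepsilon,\qquad b_i\notin I. \tag{4.1}$$

Here $I=[c,d]$, and for $s=0$ we also allow $I=[c,\infty)$. If $s\le1$, the poles may lie on both sides of $I$. If $s\ge2$, we assume $b_i\le0\le c$ for all $i$. Let $2\omega_i$ be the length of the range of $1/(t-b_i)$ on $I$, that is,

$$2\omega_i=\Big|\frac1{c-b_i}-\frac1{d-b_i}\Big|\le\frac1{\operatorname{dist}(b_i,I)} .$$

THEOREM 4.1. *Assume that $|a_i|\omega_i\le1$ for every pole, except possibly the pole nearest to $I$ on each side. Then $\xi^*$ is the unique $E$-optimal design in model* (4.1). *In particular, it suffices that $|a_i|\le2\operatorname{dist}(b_i,I)$ for these poles.*

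For the linearized model it therefore suffices that the poles have distance at least $1/2$ from $I$, whatever their number and spacing.

With an intercept the condition can be weakened. Let $S_i$ be the square root of $(b_i-c)(b_i-d)$ that has the sign of $b_i-c$, and define

$$\nu_i=\frac2{d-c}\Big\{2b_i-c-d+S_i\Big(s-1+\sum_{l\ne i}\frac{2S_l}{b_l-b_i}\Big)\Big\},\qquad \kappa_i=(a_i\omega_i)^{-2},\qquad D_i=\kappa_i+\nu_i^2. \tag{4.2}$$

THEOREM 4.2. *Let $s\ge1$ and assume that*

$$2D_i(1-D_i)\le\kappa_i,\qquad i=1,\dots,k. \tag{4.3}$$

*Then $\xi^*$ is the unique $E$-optimal design in model* (4.1). *The $i$th inequality holds for every $a_i$ if $|\nu_i|\ge1$. It holds for every position of the poles if $|a_i|\omega_i\le\sqrt2$, and hence if*

$$|a_i|\le2\sqrt2\,\operatorname{dist}(b_i,I). \tag{4.4}$$

The next result shows that the best constant in (4.4) lies between $2\sqrt2\approx2.83$ and $\pi$.

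THEOREM 4.3. *Let $s=1$ and $C>\pi$. There exist $k$, an interval $I=[0,d]$ and poles $b_1,\dots,b_k<0$ such that, for $a_i=C\operatorname{dist}(b_i,I)$, either some $w_j$ is not positive or $\xi^*$ is not $E$-optimal.*

On the half-line the Chebyshev points can be given explicitly, and the criterion of Lemma 2.1 is also necessary.

THEOREM 4.4. *Let $s=0$, $I=[0,\infty)$ and $\beta_i=-b_i>0$.*

(i) *Let $\Gamma>\max_i\beta_i$ be the solution of $\sum_i\arcsin\sqrt{\beta_i/\Gamma}=\pi/8$. The Chebyshev points are determined by*

$$\sum_{i=1}^k\arctan\sqrt{\frac{(\Gamma-\beta_i)\,t_j}{\beta_i\,(\Gamma+t_j)}}=\frac{(j-1)\pi}4,\qquad j=1,\dots,2k. \tag{4.5}$$

(ii) *An $E$-optimal design supported at these points exists if and only if $\mathcal E\ge0$. In that case it is $\xi^*$.*

EXAMPLE 4.5. Let $k=2$ in Theorem 4.4, as in Example 4.6 of DMP. Then

$$\Gamma=\frac{\beta_1+\beta_2+2\sqrt{\beta_1\beta_2}\cos(\pi/8)}{\sin^2(\pi/8)},$$

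and (4.5) reduces to quadratic equations. For $a=(1,1)$, Theorem 4.1 shows that $\xi^*$ is $E$-optimal whenever $\max(\beta_1,\beta_2)\ge1/2$. This includes the entire families $b=(-1-z,-1+z)$ and $b=(-1,b_2)$ in Table 1 and Figure 2 of DMP.

However, the $E$-criterion is not invariant under a change of scale. For $(\beta_1,\beta_2)=(1,9)$ we have $\Gamma=106.136\ldots$, and (4.5), (A.2) and (A.3) give the values in Table 1.

TABLE 1. *Chebyshev points and coefficients of $L_j$ for $b=(-1,-9)$*

| $j$ | $t_j$ | $A_1(L_j)$ | $A_2(L_j)$ | $B_1(L_j)$ | $B_2(L_j)$ |
|---|---|---|---|---|---|
| 1 | 0 | 6.888 | −4.928 | −5.664 | −135.81 |
| 2 | 0.4331 | 15.857 | −10.678 | −10.443 | −342.38 |
| 3 | 3.2472 | 15.266 | −3.939 | −7.707 | −576.80 |
| 4 | 29.388 | 12.702 | 48.474 | −5.818 | −993.88 |

For $b=-\theta(1,9)$ the $A_i(L_j)$ are multiplied by $\theta$ and the $B_i(L_j)$ by $\theta^2$. If $a_1=a_2$, the fourth unit vector therefore satisfies

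$$\mathcal E(e_4)=G_{14}+G_{24}+G_{34}\le\theta^2\big(-464+1.05\cdot10^6\,\theta^2/a_1^2\big).$$

This is negative for $\theta\le0.02|a_1|$. By Theorem 4.4, *no design supported at the Chebyshev points is $E$-optimal for $a=(1,1)$ and $b=(-0.02,-0.18)$.* The same is true for $a=(10,10)$ and $b=(-0.2,-1.8)$.

**5. Exponential models.** Let $\varphi(t,x)=e^{xt}$ and let $I$ be compact. Assume that $s=0$, or that $s=1$, $h_1=1$ and all $b_i\ne0$.

THEOREM 5.1. *Let $\Delta=\max_j(t_{j+1}-t_j)$. If $|a_i|\Delta\le2$ for all $i$, then $\xi^*$ is the unique $E$-optimal design. In particular, this holds for every $b$ if $\max_i|a_i|\le2/|I|$.*

Without a restriction the Chebyshev design can fail badly.

EXAMPLE 5.2. Let $s=0$, $I=[0,1]$, $b=(0,-\beta)$, $a=(\beta,\beta^2)$ and $\beta\to\infty$. The values of

$$q(t)=A_1+B_1t+(A_2+B_2t)e^{-\beta t}$$

at $0,1/\beta,1/2,1$ bound $A_1,B_1,A_2$ and $B_2/\beta$ uniformly for large $\beta$. Hence $\lambda_{\min}$ is bounded away from zero for the uniform design on these four points.

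If $|q|\le1$, then $A_1=q(\beta^{-1/2})+o(1)$ and

$$B_2/\beta=e\,q(1/\beta)-q(0)-(e-1)A_1+o(1)\le2e+o(1).$$

The function $-1+2e\beta te^{-\beta t}$ attains the value $2e$. By Lemma 2.2, $T$ maximizes $|B_2|$ subject to $|q|\le1$. With the sign chosen so that $B_2(T)>0$, it follows that

$$A_1(T)\to-1,\qquad A_2(T)\to0,\qquad B_2(T)/\beta\to2e .$$

The only possible limit points of $\beta t_j$ are therefore $0$, $1$ and $\infty$.

For $q=(2\beta t-1)e^{-\beta t}$ this gives $q(t_j)^2\le q(t_j)T(t_j)+o(1)$. Moreover, $\|q\|\to1$, $\|T\|\to1$ and $\langle q,T\rangle\to0$. Whenever the weights are positive,

$$\int q^2d\xi^*\le\int qT\,d\xi^*+o(1)=\frac{\langle q,T\rangle}{\|T\|^2}+o(1)\to0 .$$

Thus, for large $\beta$, either some $w_j$ is not positive or the $E$-efficiency of $\xi^*$ is arbitrarily small.

## APPENDIX A: PROOFS

We use the following consequence of the equivalence theorem [Pukelsheim (1993), pages 181 and 182]. If $\xi$ is $E$-optimal, then there are $q_1,\dots,q_n\in V$, whose coefficient vectors are eigenvectors of $M(\xi)$ for $\lambda_{\min}(\xi)$, such that $\sum_rq_r^2\le1$ on $I$, with equality on the support of $\xi$.

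PROOF OF LEMMA 2.1. Every design satisfies

$$\lambda_{\min}(\xi)\le\int T^2d\xi/\|T\|^2\le\|T\|^{-2}.$$

For $q=\sum_jz_jL_j$ we have

$$\|T\|^2\sum_jw_jq(t_j)^2-\|q\|^2=\mathcal E(z).$$

If $\mathcal E\ge0$, the choice $z=e_j$ gives $w_j>0$, and (i) follows.

In (ii), $\xi$ must be supported on $\{|T|=1\}$, and $T$ minimizes the Rayleigh quotient. Hence $\int qT\,d\xi=\langle q,T\rangle/\|T\|^2$ for all $q\in V$. Taking $q=L_j$ gives $\xi=\xi^*$, and the displayed identity gives $\mathcal E\ge0$.

In (iii), let $\Lambda$ be the maximum of the left-hand side over $z$. Write the functions from the equivalence theorem as $q_r=\sum_jz_{rj}L_j$. The eigenvalue equations read $\sum_lG_{jl}z_{rl}=\Lambda g_jz_{rj}$. The matrix $Z_{jl}=\sum_rz_{rj}z_{rl}$ is nonnegative definite with unit diagonal, so $|Z_{jl}|\le1$. Therefore $\Lambda g_j=\sum_lG_{jl}Z_{jl}\le\sum_l|G_{jl}|$. $\square$

PROOF OF LEMMA 2.2. A nonzero element of the kernel has at most $m-2$ zeros, so $\chi(L_j)\ne0$. If $\chi(L_j)\chi(L_{j+1})<0$, a positive combination of $L_j$ and $L_{j+1}$ lies in the kernel. It vanishes at the other $m-2$ points and somewhere in $(t_j,t_{j+1})$, which is impossible. $\square$

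From now on we write

$$Q(x)=\prod_i(x-b_i),\qquad\gamma_i=\prod_{l\ne i}(b_i-b_l)^{-2},\qquad\sigma_i=\sum_{l\ne i}\frac2{b_i-b_l}.$$

PROOF OF THEOREM 3.1. We first choose coordinates on $V$ that remain valid when some $b_i$ coincide. For a polynomial $N$ of degree less than $2k$, let $\psi_N(t,b)$ be the divided difference of $x\mapsto N(x)\varphi(t,x)$ at $b_1,b_1,\dots,b_k,b_k$. By the Hermite–Genocchi formula, $\psi_N$ is continuous on $I\times J^k$. If

$$\frac{N(x)}{Q(x)^2}=\sum_r\sum_{\nu<2k_r}\frac{c_{r\nu}}{(x-x_r)^{\nu+1}},\qquad\text{then}\qquad\psi_N(t,b)=\sum_r\sum_{\nu<2k_r}\frac{c_{r\nu}}{\nu!}\,\partial_x^\nu\varphi(t,x_r).$$

Hence, if $\mathcal S(b)$ is linearly independent, each element of its span has a unique representation $\sum_rH_rh_r+\psi_N(\cdot,b)$. The coefficient of the highest derivative at $x_r$ is a nonzero multiple of $N(x_r)$. For distinct $b_i$,

$$B_i=\gamma_iN(b_i),\qquad A_i=\gamma_i\{N'(b_i)-\sigma_iN(b_i)\}. \tag{A.1}$$

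Suppose that no $\varepsilon_0$ ensures positivity of all $G_{jl}$. Then there is a sequence of parameters along which $b\to b^0\in\mathcal K$, the quantity (1.3) tends to zero, and some $G_{jl}\le0$. We pass to subsequences freely.

The basis formed by the $h_r$ and the $\psi_{x^\nu}(\cdot,b)$, $0\le\nu<2k$, converges uniformly to a Chebyshev system. Since $|T|\le1$, the coefficients of $T$ in this basis are bounded, so the functions $T$ are equicontinuous. As $|T(t_{j+1})-T(t_j)|=2$, the Chebyshev points converge to $m$ distinct points. The interpolation matrices therefore converge to a nonsingular matrix.

It follows that the numbers $H_r(L_j)$ converge, and that the polynomial $N_j$ representing $L_j$ converges to a limit $N_j^0$. By Lemma 2.2 and the regularity of $b^0$, we have $N_j^0(b_i^0)N_l^0(b_i^0)>0$ for all $i,j,l$. So, far along the sequence, the products $N_j(b_i)N_l(b_i)$ lie between two positive constants, and $y_{ij}=-\sigma_i+O(1)$ by (A.1). Also $\gamma_i\ge|J|^{-2(k-1)}$. Formula (2.3) now gives constants $C_1,C_2>0$ with

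$$G_{jl}\ge C_1\sum_i\gamma_i^2(\sigma_i^2+a_i^{-2})-C_2\sum_i\gamma_i^2 .$$

If $\min_{i\neq l}|b_i-b_l|\to0$, the right-hand side is eventually positive by Lemma B.1. Otherwise, along a subsequence, the $\gamma_i$ are bounded and $\min_i|a_i|\to0$, and it is again eventually positive. This is a contradiction. The remaining assertions follow from Lemma 2.1. $\square$

PROOF OF THEOREM 4.1. Here $V=\{P/Q^2:\deg P<m\}$. With $\Pi(t)=\prod_j(t-t_j)$ and $u_j=Q(t_j)^2/|\Pi'(t_j)|$,

$$L_j(t)=(-1)^mu_j\,\frac{\prod_{l\ne j}(t-t_l)}{Q(t)^2}. \tag{A.2}$$

Expansion at $b_i$ gives

$$B_i(L_j)=(-1)^m\frac{\gamma_i\Pi(b_i)u_j}{b_i-t_j},\qquad y_{ij}=\sum_{l\ne j}\frac1{b_i-t_l}-\sigma_i. \tag{A.3}$$

The first sum in (2.3) is nonnegative. For $s=1$ this holds because $H_1(L_j)=(-1)^mu_j$. For $s\ge2$ the fraction in (A.2) equals

$$t^{s-1}\prod_{l\ne j}(1-t_l/t)\prod_i(1-b_i/t)^{-2}.$$

As $b_i\le0\le t_l$, this is $t^{s-1}$ times a power series in $-1/t$ with nonnegative coefficients. Hence $H_r(L_j)H_r(L_l)\ge0$.

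By (A.3), $y_{ij}-1/(t_j-b_i)$ does not depend on $j$. Therefore

$$y_{ij}y_{il}\ge-\tfrac14(y_{ij}-y_{il})^2\ge-\omega_i^2,$$

and the $i$th term of the second sum in (2.3) is nonnegative if $|a_i|\omega_i\le1$.

Now let $b_i$ be the nearest pole to the left of $I$. Only poles to the right of $I$ contribute positively to $y_{ij}$. If there are any, their total contribution is at most $2(k-1)/(d-b_i)$, while the first sum in $y_{ij}$ is at most $-(2k-1)/(d-b_i)$. Thus $y_{ij}<0$ for all $j$, and no condition on $a_i$ is needed. The nearest pole on the right is treated symmetrically. So all $G_{jl}\ge0$, and Lemma 2.1(i) applies.

For uniqueness, suppose that $|T|=1$ at $n$ points of $I$. Then $1-T^2$ has at least $2n-2$ zeros in $I$, counted with multiplicity. For $s\ge1$ its numerator has degree at most $2m-2$. For $s=0$ the degree is $2m$, but there is a zero outside $I$, because $|T|$ is unbounded near the poles and tends to zero at infinity. In both cases $n\le m$, whatever $a$ is, and Lemma 2.1(ii) applies. $\square$

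PROOF OF THEOREM 4.2. The zero count just made shows that $t_1=c$ and $t_m=d$. It also shows that $1-T^2$ has simple zeros at these two points, double zeros at $t_2,\dots,t_{m-1}$, and no other zeros. The rational function $T$ has degree $m-1$ and takes each value in $(-1,1)$ exactly $m-1$ times in $I$. Hence it takes no value in $[-1,1]$ elsewhere in the extended complex plane.

Fix $i$. Let $\eta=\omega_i^{-1}(t-b_i)^{-1}+\text{const}$, with the constant chosen so that $I$ is mapped onto $[-1,1]$. Let $\eta_j$ be the image of $t_j$, and let $\mathsf E$ denote averaging over $j$ with the weights $p_{ij}$.

*Step 1: three moments.* In the variable $\eta$, the elements of $V$ are $P(\eta)/R(\eta)$, where $\deg P\le m-1$ and $R$ is a fixed polynomial of degree $m-3$. The functional $B_i$ is proportional to the coefficient of $\eta^{m-1}$ in $P$. Normalize $R$ so that $T=P_T/R$ with $P_T$ monic, and let $\widetilde\Pi=\prod_j(\eta-\eta_j)$. Lagrange interpolation and the zeros of $1-T^2$ give

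$$\frac{P_T}{\widetilde\Pi}=\sum_j\frac{p_{ij}}{\eta-\eta_j},\qquad P_T^2-R^2=\frac{\widetilde\Pi^2}{\eta^2-1}.$$

Consequently,

$$\Big(\sum_j\frac{p_{ij}}{\eta-\eta_j}\Big)^2=\frac{T^2}{(\eta^2-1)(T^2-1)}. \tag{A.4}$$

As $\eta\to\infty$ we have $T^{-2}=O(\eta^{-4})$, so the sum on the left equals $\eta^{-1}+\frac12\eta^{-3}+O(\eta^{-5})$. This means that

$$\mathsf E\eta=0,\qquad\mathsf E\eta^2=\tfrac12,\qquad\mathsf E\eta^3=0. \tag{A.5}$$

*Step 2: the mean of $y_{ij}$.* Let $S(t)=\sqrt{(t-c)(t-d)}$ be the branch outside $I$ with $S(t)\sim t$ at infinity, so that $S(b_l)=S_l$. With the principal square root, consider

$$\frac{S\,T'}{T\sqrt{1-T^{-2}}}.$$

By the description of the zeros of $1-T^2$, this function is a constant multiple of $Q^2T'/\prod_{1<j<m}(t-t_j)$. It is thus rational, and its only finite poles are simple poles at the $b_l$, with residues $-2S_l$. Its limit at infinity is $s-1$. So it equals $s-1+\sum_l2S_l/(b_l-t)$.

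Near $b_i$ we have $T'/T=-2/(t-b_i)+A_i(T)/B_i(T)+O(t-b_i)$. Dividing by $S$ and comparing constant terms yields $A_i(T)/B_i(T)=\omega_i\nu_i$. The left-hand side is $\sum_jp_{ij}y_{ij}$, so (A.3) and (A.5) give

$$y_{ij}=\omega_i(\nu_i+\eta_j).$$

*Step 3: positivity.* Let $\mathcal E_i$ be the contribution to $\mathcal E$ of the $i$th term of the second sum in (2.3), and put $W_i=B_i(T)^2\omega_i^2$. Adding a constant to $z$ does not change $\mathcal E_i(z)$, so we may assume $\mathsf Ez=0$. Then

$$\mathcal E_i(z)=W_i\big\{\mathsf E[(D_i+\nu_i\eta)z^2]-(\mathsf E[\eta z])^2\big\}. \tag{A.6}$$

We drop the index $i$ and write $\phi=D+\nu\eta$. Condition (4.3) is equivalent to $2D^2\ge D+\nu^2$. Since $D>\nu^2$, it implies $D>|\nu|$, so $\phi>0$ on $[-1,1]$.

We have $\mathsf E[\eta z]=\mathsf E[(\nu+\eta)z]$. By the Cauchy–Schwarz inequality it therefore suffices to prove $\mathsf E[(\nu+\eta)^2/\phi]\le1$. For $\nu=0$ this expectation is $1/(2D)\le1$. For $\nu\ne0$ we have $\nu+\eta=(\phi-\kappa)/\nu$, and the expectation equals

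$$1-\frac\kappa{\nu^2}\big(1-\kappa\,\mathsf E[1/\phi]\big).$$

We bound $\mathsf E[1/\phi]$ by the three-point Lobatto rule. The fourth derivative of $1/\phi$ is positive, so its cubic Hermite interpolant at $-1,0,0,1$ majorizes it on $[-1,1]$. By (A.5), the expectation of a cubic is its average at $-1,0,1$ with weights $\frac14,\frac12,\frac14$. Hence

$$\kappa\,\mathsf E[1/\phi]\le\frac{(D-\nu^2)(2D^2-\nu^2)}{2D(D^2-\nu^2)}=1-\frac{\nu^2(2D^2-D-\nu^2)}{2D(D^2-\nu^2)}\le1 .$$

Thus every $\mathcal E_i\ge0$. The polynomial part and uniqueness were treated in the previous proof, so Lemma 2.1 gives the first assertion. The others follow because $2D(1-D)\le0$ for $D\ge1$, and $2D(1-D)\le\frac12$ always. $\square$

The next two proofs use the classical form of rational Chebyshev functions [see Borwein, Erdélyi and Zhang (1994) or Imhof and Studden (2001)]. For $r_1,\dots,r_k>0$, $v\ge0$ and $\Phi=4\sum_l\arctan(\sqrt v/r_l)$,

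$$\cos\Phi=\operatorname{Re}\prod_l\frac{(r_l+\mathrm i\sqrt v)^4}{(r_l^2+v)^2}=\frac{P(v)}{\prod_l(v+r_l^2)^2},\qquad\deg P\le2k. \tag{A.7}$$

PROOF OF THEOREM 4.3. *Step 1: the limit $d=\infty$.* Let $b_i=-\beta_i$ and $a_i=C\beta_i$. On $[0,d]$ we have $T=-\cos\Phi$, where $v=t/(d-t)$ and $r_l^2=\beta_l/(d+\beta_l)$ in (A.7). As $d\to\infty$, the Chebyshev points converge to the points $0=t_1<\dots<t_m=\infty$ at which

$$\Phi=4\sum_l\arctan\sqrt{t/\beta_l}$$

is a multiple of $\pi$. The elements of $V$ are continuous on $[0,\infty]$, so $G$ converges as well. We work with this limit until Step 4. In the limit $H_1(L_j)=L_j(\infty)=0$ for $j<m$. Thus $\mathcal E=\sum_i\mathcal E_i$, with $\kappa_i=\kappa=4/C^2$.

Put $x_i=\log\beta_i$, $\tau_j=\log t_j$, $F(u)=1/\sinh(u/2)$ and $\ell(u)=\log\coth(u/4)$. From (A.7) and (4.2),

$$W_i=16\exp\Big\{2x_i+4\sum_{l\ne i}\ell(|x_l-x_i|)\Big\},\qquad\nu_i=-2\Big\{1+\sum_{l\ne i}F(x_l-x_i)\Big\}.$$

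For the $i$th pole, $\eta_j=-\tanh((\tau_j-x_i)/2)$. The derivative of $\Phi$ with respect to $\tau=\log t$ is $\dot\Phi(\tau)=\sum_l\operatorname{sech}((\tau-x_l)/2)$. Comparing the double poles in (A.4) gives

$$p_{ij}=\frac{\operatorname{sech}((\tau_j-x_i)/2)}{2\dot\Phi(\tau_j)},\qquad1<j<m. \tag{A.8}$$

*Step 2: choice of the poles.* We arrange that $\nu_i$ is nearly zero and $W_i$ is nearly constant over a long range. Let $\rho\to\infty$, $K=\lfloor\rho^{5/4}\rfloor$ and $\epsilon=(4\pi^2\rho^3)^{-1}$. Index the poles by $-K\le i\le K$ and set

$$x_i=i/\rho+\epsilon i^2 .$$

We claim that, uniformly in $i$,

$$\begin{aligned}\nu_i&=o(1),& W_i/W_0&=1+o(1)&&\text{for }|i|\le K/2,\\ \nu_i&=O(\rho^3),& W_i/W_0&\le1+o(1)&&\text{for }|i|\le K.\end{aligned} \tag{A.9}$$

Let $\delta_i=1/\rho+2\epsilon i$. Then $|x_{i\pm n}-x_i|=n\delta_i\pm\epsilon n^2$, and this equals $(n/\rho)(1+O(\rho^{-3/4}))$ for $n\le2K$. The bound $\nu_i=O(\rho^3)$ follows at once. We shall use that $\ell'=-F/2$, that $u^2F'(u)$ is continuous on $[0,\infty)$ and $O(e^{-u/4})$, and that

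$$\int_0^\infty uF(u)\,du=\pi^2,\qquad\int_0^\infty u^2F'(u)\,du=-2\pi^2 .$$

In the sums below, the terms with $n>K/2$ contribute $o(1)$ by exponential decay. For $|i|\le K/2$, pair the terms $l=i\pm n$ and apply the mean value theorem. The result is a Riemann sum, and

$$\sum_{l\ne i}F(x_l-x_i)=2\epsilon\rho^3\int_0^\infty u^2F'(u)\,du+o(1)=-1+o(1).$$

This proves $\nu_i=o(1)$.

Next let $\Psi(\delta)=\sum_{n\ge1}\ell(n\delta)$. By Taylor's formula,

$$\sum_{n\le2K}\{\ell(n\delta_i+\epsilon n^2)+\ell(n\delta_i-\epsilon n^2)\}=2\Psi(\delta_i)+O(\epsilon^2\rho^5)+o(1).$$

Since $\ell>0$, we obtain $\sum_{l\ne i}\ell(|x_l-x_i|)\le2\Psi(\delta_i)+o(1)$, with equality for $|i|\le K/2$. The function $uF(u)$ is bounded and decreasing, so $\Psi'(\delta)=-\pi^2/(2\delta^2)+O(1/\delta)$. Therefore

$$4\Psi(\delta_i)-4\Psi(\delta_0)=2\pi^2(\delta_i^{-1}-\rho)+o(1)=-x_i+o(1).$$

This completes the proof of (A.9).

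*Step 3: a negative direction.* We have $\dot\Phi/\rho\to2\pi$ locally uniformly. So on bounded sets the $\tau_j$ have spacing $(1+o(1))/(2\rho)$. If $x_i\to x$, then by (A.8) the law of $\tau_j$ under the weights $p_{ij}$ converges weakly to that of $x+X$. Here $X$ has density $(2\pi)^{-1}\operatorname{sech}(u/2)$, and

$$\operatorname{Var}X=\pi^2,\qquad\mathsf E[X\tanh(X/2)]=2 .$$

Fix $U>0$, let $\zeta(\tau)=\max\{-U,\min(\tau,U)\}$ and put $z_j=\zeta(\tau_j)$. By (A.3) and (A.8),

$$\frac{p_{ij}}{p_{0j}}=\sqrt{\beta_i}\,\frac{t_j+1}{t_j+\beta_i},\qquad j=1,\dots,m .$$

This ratio is at most $(1+e^U)e^{-|x_i|/2}$ if $x_i\ge0$ and $\tau_j<U$, and also if $x_i\le0$ and $\tau_j>-U$. Hence the variance of $z$ under the weights $p_{ij}$ is $O(e^{-|x_i|/2})$ for fixed $U$.

By (A.6) and (A.9), the poles with $|i|>K/2$ contribute $o(W_0)$ to $\mathcal E(z)$. Dominated convergence applies to the others, and

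$$\frac{\mathcal E(z)}{\rho W_0}\to\int_{\mathbb R}\Big\{\kappa\operatorname{Var}\zeta(x+X)-\big(\mathsf E[\tanh(X/2)\,\zeta(x+X)]\big)^2\Big\}dx .$$

Because $\zeta$ is 1-Lipschitz, the integrand is bounded uniformly in $U$ and $x$. It tends to $\kappa\pi^2-4$ as $U-|x|\to\infty$, and it is $O(e^{-(|x|-U)/4})$ for $|x|>U$. The integral is therefore $2U(\kappa\pi^2-4)+o(U)$, which is negative for large $U$ since $C>\pi$. We fix first $U$ and then $\rho$ so that $\mathcal E(z)<0$.

*Step 4: conclusion.* Subtract a constant from $z$ so that $z_m=0$. By (2.2) there is $\Lambda>1$ with

$$z^TGz>\Lambda\sum_jg_jz_j^2 .$$

Replacing $(a,b)$ by $\theta(a,b)$ multiplies $G-e_me_m^T$ by $\theta^2$, so it preserves this inequality. For small $\theta>0$ we also have $\Lambda g_m>\sum_l|G_{ml}|$. Both strict inequalities persist for large finite $d$, and the assertion follows from Lemma 2.1(iii). $\square$

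PROOF OF THEOREM 4.4. In (A.7) take $v=t/(t+\Gamma)$ and $r_l^2=\beta_l/(\Gamma-\beta_l)$. Then $\cos\Phi$ is a polynomial in $t$ of degree at most $2k$, divided by $Q^2$. As $t$ increases from $0$ to $\infty$, $\Phi$ increases from $0$ to

$$2k\pi-4\sum_l\arcsin\sqrt{\beta_l/\Gamma}=2k\pi-\pi/2 .$$

So $\cos\Phi$ vanishes at infinity and belongs to $V$. Thus $T=-\cos\Phi$, and (i) follows.

In (ii), sufficiency is Lemma 2.1(i). Conversely, let $\xi$ be $E$-optimal and supported at the Chebyshev points. It uses all $m$ of them because $M(\xi)$ is nonsingular. Take $q_1,\dots,q_n$ from the equivalence theorem.

The function $\sum_rq_r^2-T^2$ vanishes at $t_1=0$. It has double zeros at $t_2,\dots,t_m$, where both terms attain the maximum $1$. These are $2m-1$ zeros, while its numerator has degree at most $2m-2$. Hence $\sum_rq_r^2=T^2$. Each $q_r$ then vanishes at the $m-1$ zeros of $T$, and so is a multiple of $T$. It follows that $\lambda_{\min}(\xi)=\|T\|^{-2}$, and Lemma 2.1(ii) completes the proof. $\square$

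PROOF OF THEOREM 5.1. Fix $i$. The regression functions form a Chebyshev system on $\mathbb R$. This remains true after deleting $te^{b_it}$, or both $e^{b_it}$ and $te^{b_it}$, or the intercept. In particular, Lemma 2.2 applies to $B_i$ and, if $s=1$, to $H_1$.

For the moment let $t_1<\dots<t_m$ be arbitrary real numbers, and define $L_j$ and $y_{ij}$ as before. Let $\mathbf F$ be the matrix with columns $f(t_j)$, formed with $a=(1,\dots,1)$. Jacobi's formula for the minors of an inverse matrix gives, for $j<l$,

$$A_i(L_j)B_i(L_l)-A_i(L_l)B_i(L_j)=-\det\mathbf F'/\det\mathbf F .$$

Here $\mathbf F'$ is obtained by deleting columns $j,l$ and the two rows of the $i$th component. Both determinants have fixed signs. So $y_{ij}$ is strictly monotone in $j$, in a direction that does not depend on the points.

For $\tau=(\tau_1<\dots<\tau_{m-1})$ let $Y(\tau)=A_i(q)/B_i(q)$, where $q\in V\setminus\{0\}$ vanishes at the $\tau_r$. Then $y_{ij}$ is the value of $Y$ at $(t_l)_{l\ne j}$. By the previous paragraph, $Y$ is monotone in each coordinate, always in the same direction. Translating $q$ shows that

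$$Y(\tau_1+\delta,\dots,\tau_{m-1}+\delta)=Y(\tau)-\delta .$$

Thus $Y$ is decreasing for the componentwise order, as one sees by moving the coordinates one at a time, beginning with the last. These two properties imply $|Y(\tau)-Y(\tau')|\le\max_r|\tau_r-\tau_r'|$.

For the Chebyshev points we obtain $|y_{ij}-y_{il}|\le\Delta$, and hence $y_{ij}y_{il}\ge-\Delta^2/4\ge-a_i^{-2}$. By (2.3) all $G_{jl}\ge0$, so $\xi^*$ is $E$-optimal.

Finally, $T'$ has at most $m-1-s$ zeros. If $|T|=1$ at more than $m$ points, then $s=0$, there are exactly $m+1$ such points, and $T$ is strictly monotone between consecutive ones. This gives $m$ zeros of $T$, which is impossible. Uniqueness now follows from Lemma 2.1(ii). $\square$

## APPENDIX B: AN AUXILIARY RESULT

The following inequality takes the place of the expansion of $M^{-1}(\xi)$ used by DMP under (1.2). It holds however the points are clustered.

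LEMMA B.1. *Let $k\ge2$, let $b_1,\dots,b_k\in J$ be distinct and let $\delta=\min_{i\ne l}|b_i-b_l|$. Then*

$$\max_i\gamma_i\le\frac{3\pi}4\big(\delta|J|^{k-2}\big)^{1/(k-1)}\sum_l\gamma_l|\sigma_l| .$$

*In particular, $\sum_i\gamma_i^2\sigma_i^2\big/\sum_i\gamma_i^2\to\infty$ uniformly as $\delta\to0$.*

PROOF. We start from the partial fraction expansion

$$\frac1{Q(x)^2}=\sum_l\Big\{\frac{\gamma_l}{(x-b_l)^2}-\frac{\gamma_l\sigma_l}{x-b_l}\Big\},\qquad\sum_l\gamma_l\sigma_l=0 .$$

Let $\gamma_i$ be maximal, let $d_i=\min_{l\ne i}|b_i-b_l|$ and put $x_0=b_i+\mathrm id_i$. Integrate along the vertical ray from $x_0$ to infinity and take imaginary parts. This gives

$$\operatorname{Im}\int\frac{dx}{Q(x)^2}=-\sum_l\frac{\gamma_ld_i}{|x_0-b_l|^2}+\sum_l\gamma_l\sigma_l\Big(\arg(x_0-b_l)-\frac\pi2\Big).$$

On the ray, $|Q(b_i+\mathrm iy)|^2\ge y^4/(\gamma_id_i^2)$, so the integral has modulus at most $\gamma_i/(3d_i)$. Keeping only the term $l=i$ in the first sum, we find

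$$\frac{\gamma_i}{d_i}\le\frac{\gamma_i}{3d_i}+\frac\pi2\sum_l\gamma_l|\sigma_l|,$$

that is, $\gamma_i\le\frac{3\pi}4d_i\sum_l\gamma_l|\sigma_l|$.

Comparing $\gamma_i$ with the value of $\gamma$ at a member of a closest pair gives

$$d_i^{-2(k-1)}\ge\gamma_i\ge\delta^{-2}|J|^{-2(k-2)}.$$

Hence $d_i\le(\delta|J|^{k-2})^{1/(k-1)}$, which proves the inequality. The last assertion follows by the Cauchy–Schwarz inequality. $\square$
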